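\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\PHom}{{\rm PHom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ind}{{\rm Ind}\,}
\newcommand{\St}{{\rm St}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\barS}{{\bar S}}
\newcommand{\tbw}{{\textstyle\bigwedge}}
\newcommand{\one}{{\bf 1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dt}{{\rm det}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

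\begin{document}

\centerline{\bf Decomposition Numbers for Tensor Products}
\centerline{\bf of Two Symmetric Powers}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

We determine the multiplicity of every composition factor of $S^aE\otimes S^bE\otimes\tbw^cE$, where $E$ is the natural module for a general linear group of any degree, in characteristic $p\geq 5$. This gives all decomposition numbers of the induced modules labelled by two-part partitions and, more generally, of the induced modules and Specht modules labelled by partitions $(a,b,1^c)$. Although a single symmetric power is multiplicity free, the largest decomposition number for two-part partitions of degree at most $r$ turns out to be $p^{(1/6+o(1))(\log_pr)^3}$.

\section*{Introduction}

Let $E$ be the natural module for $\GL_N(K)$, where $K$ is algebraically closed of characteristic $p>0$. The symmetric powers of $E$ are multiplicity free, and their structure is known from the work of Sullivan, \cite{Sullivan}, Doty, \cite{Doty}, and Krop, \cite{Krop}. Donkin and Geranios, \cite{DG}, building on \cite{DG2}, found which irreducible modules occur in $S(E)\otimes S(E)$. Here we find how often they occur. This amounts to computing the decomposition numbers $[\nabla(a,b):L(\lambda)]$ for all $N$. For $p\geq5$ we compute $[\nabla(\mu):L(\lambda)]$ for all $\lambda$ and all $\mu$ with $\mu_3\leq1$. The main result, Theorem 6.1, is a recursion on the base $p$ expansion of $\lambda$, all of whose ingredients are given by explicit formulas or recursions for $\GL_2$.

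For symmetric groups we obtain the decomposition numbers of all Specht modules $\Sp(a,b,1^c)$. This family contains both the two-part partitions, treated by James, \cite{James}, and the hooks, treated by Peel, \cite{Peel}. In those two cases the numbers are $0$ or $1$. We show that the multiplicity of the trivial module in $\Sp(a,b,1^c)$ is not bounded by any polynomial in the degree. We find the rate of growth, both here and for $\nabla(a,b)$. In general, decomposition numbers can be expressed through $p$-Kazhdan--Lusztig polynomials, \cite{RW}, but their behaviour is hard to extract, as the conjectures of Lusztig and Williamson for $\SL_3$, \cite{LW}, illustrate.

We read the multiplicities from the characters of certain modules for the supergroup $\SL(2|1)$. This idea is modelled on Donkin's duality between decomposition numbers and tilting modules, \cite{D1}, see also \cite{D2}. There are two difficulties. The double centraliser property can fail for supergroups, \cite{CEKO}, so we must prove that our modules are indecomposable. For this we use the classification of $(2,1)$-special partitions in \cite{DG}. Also, one series $V_n$ of these modules is not covered by any twisted tensor product formula. The $V_n$ are invertible in a stable category (compare \cite{Talian} in characteristic $0$), and we compute their characters from their Tate resolutions.

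The paper is arranged as follows. Section 1 reduces the problem to truncated symmetric powers. Section 2 describes certain tilting resolutions for $\GL_2$, and Section 3 lists the relatively projective modules for $\SL(2|1)$. The main calculation, that of the character of $V_n$, occupies Section 4. In Section 5 we attach one of these modules to each special partition. Section 6 gives the decomposition numbers and their growth.

\section{Generalities on special partitions and their characters.}

We assume throughout that $p\geq5$. Our references for standard facts are \cite{Green} and \cite{Jantzen}. The multiplicity of $L(\lambda)$ in the modules we consider is independent of $N$, provided that $N$ is at least the length of $\lambda$. We take $N$ large unless we say otherwise. We write $\lambda=\lambda^0+p\bar\lambda$, with $\lambda^0$ restricted, and write $F$ for the Frobenius twist. The weight spaces of $L(\lambda)$ with first entry $\lambda_1$ form the $\GL_{N-1}$-module $L(\lambda_2,\lambda_3,\ldots)$, \cite[II.2.11]{Jantzen}. We refer to this as \emph{row removal}.

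Let $\barS(E)$ be the quotient of $S(E)$ by the ideal generated by the $p$th powers of elements of $E$. Then $\barS^aE=L(\sigma(a))$, where $\sigma(a)$ is the partition of $a$ of the form $(p-1)^kb$, $0\leq b<p-1$. We put $\omega_c=(1^c)$. As in \cite{DG}, a \emph{beginning term} is a partition $(p-2)^kab$ with $p-2\geq a\geq b\geq0$. We allow columns of length $0$. Thus $\sigma(a)$ consists of $p-1$ columns whose lengths differ by at most $1$, and a beginning term consists of $p-2$ columns whose lengths differ by at most $2$. The columns of a sum of partitions are those of the summands.

A partition $\nu$ is \emph{$2$-special} if $L(\nu)$ occurs in $\barS(E)\otimes\barS(E)$. It is \emph{special} (in \cite{DG}, $(2,1)$-special) if $L(\nu)$ occurs in $\barS(E)\otimes\barS(E)\otimes\tbw(E)$. The following is contained in \cite{DG}, Lemmas 2.1, 2.3, 2.5, Proposition 2.2 and Theorem 2.10.

\begin{proposition} Let $\tau$ range over beginning terms and $a,b,c,t$ over the non-negative integers.

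(i) The $2$-special partitions are the $\tau+p\omega_t$ and the restricted partitions $\sigma(a)+\sigma(b)$ with first part at least $p-1$.

(ii) The special partitions are the $\tau+\omega_c+p\omega_t$ (the first kind) and the restricted partitions $\sigma(a)+\sigma(b)+\omega_c$ with first part at least $p$ (the second kind).
\end{proposition}

\begin{definition} For a partition $\lambda$ we put
$$\Xi(\lambda)=\sum_{a,b,c}[S^aE\otimes S^bE\otimes\tbw^cE:L(\lambda)]\,x_1^ax_2^by^c.$$
We define $\xi(\lambda)$ in the same way, with $\barS$ in place of $S$. We write $\Xi_t(\lambda)$ and $\xi_t(\lambda)$ for the coefficients of $y^t$.
\end{definition}

Write characters of $\GL_N(K)$ in variables $z_i$. Then
\begin{equation}\label{cauchy}
\sum_\lambda \ch L(\lambda)\,\Xi(\lambda)=\prod_i\frac{1+z_iy}{(1-z_ix_1)(1-z_ix_2)}=\sum_\mu \ch\nabla(\mu)\,hs_\mu,
\end{equation}
and the corresponding series for $\xi$ is obtained on multiplying by $\prod_{i,j}(1-z_i^px_j^p)$. Here $hs_\mu$ is the hook Schur function of \cite{BR}. It is zero unless $\mu_3\leq1$. The others are linearly independent and are given, in terms of Schur functions in $x_1,x_2$, by
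$$hs_{(a)}=s_{(a)}+y\,s_{(a-1)},\qquad hs_{(a,b,1^c)}=(x_1+y)(x_2+y)\,y^c\,s_{(a-1,b-1)}\quad(b\geq1).$$
Thus $\Xi(\lambda)=\sum_\mu[\nabla(\mu):L(\lambda)]\,hs_\mu$.

\begin{proposition} We have $\Xi(\lambda)=\sum_{t\geq0}\xi(\lambda^0+p\omega_t)\,\Xi_t(\bar\lambda)(x_1^p,x_2^p)$.
\end{proposition}

\begin{proof} The graded modules $S(E)$ and $\barS(E)\otimes S(E)^F$ have the same character. A special partition has first part less than $2p$, so has the form $\nu^0+p\omega_t$. Now $L(\nu^0+p\omega_t)\otimes(S^aE\otimes S^bE)^F=L(\nu^0)\otimes(S^aE\otimes S^bE\otimes\tbw^tE)^F$, and the result follows from Steinberg's tensor product theorem.
\end{proof}

\section{Tilting resolutions for $\GL_2$.}

Let $H=\GL(U)$, where $\dim U=2$, and let $\one$ be the trivial module. The \emph{level} of a weight $(a,b)$ is $a+b$. The \emph{layers} of a module are its parts of fixed level. The first layer is that of least level and the last layer that of greatest level. For integers $r,s$ we put
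$$\la r,s\ra=(x_1^rx_2^s-x_1^sx_2^r)/(x_1-x_2),\qquad \chi(a,b)=\la a+1,b\ra.$$
For $r>s$ we write $\nabla\la r,s\ra$, $\Delta\la r,s\ra$, $T\la r,s\ra$ for the induced, Weyl and indecomposable tilting modules of highest weight $(r-1,s)$. When the level is understood we use the $\SL_2$-weight $m=r-s-1$ and write $\nabla(m)$, $\Delta(m)$, $T(m)$, $\chi(m)$. We write $M^\circ$ for the contravariant dual of $M$. We write $O_mM$ for the largest submodule of $M$ whose $\SL_2$-weights are at most $m$.

We call $T(m)$ \emph{small} if $m\leq p-2$ and \emph{large} otherwise. The large ones are those which are projective for the Frobenius kernel $H_1$. By \cite{D1} they are the modules
$$T(p-1+a+pl)=T(p-1+a)\otimes T(l)^F,\qquad 0\leq a\leq p-1,\ l\geq0.$$
Here $T(p-1)=\St$ is the Steinberg module and $\ch T(p-1+a)=\chi(p-1+a)+\chi(p-1-a)$ for $a>0$. The characters of the large modules span an ideal. We write $\equiv$ for congruence of characters modulo this ideal. The characters of the small modules form a basis of the quotient ring, in which
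\begin{equation}\label{fusion}
\vartheta\la r,s\ra\equiv\la s+p,r\ra\quad(0<r-s<p),\qquad\text{where }\vartheta=\chi(p-1,1).
\end{equation}

\begin{lemma} If $2d>m-m'$ then $\Ext^d(\nabla(m),\nabla(m'))=0$.
\end{lemma}

\begin{proof} The quotient by $\nabla(m')$ of its injective hull is filtered by modules $\nabla(m'')$ with $m''\geq m'+2$. By induction, $\nabla(m')$ has an injective resolution whose $d$th term involves only hulls of modules $L(m'')$ with $m''\geq m'+2d$. These do not occur in $\nabla(m)$.
\end{proof}

A complex of tilting modules is \emph{minimal} if it has no contractible summand. Every object of the bounded derived category is isomorphic to a unique bounded minimal complex. For $M$ with a good filtration this complex is a resolution $\cdots\to T_1\to T_0\to M\to0$, see \cite{Ringel}. We let $\Omega^eM$ be the image of $T_e$, so that $\Omega^0M=M$ and $\ch\Omega^eM=\ch T_e-\ch T_{e+1}+\cdots$. Each step lowers the highest weight, so $\Omega^eM=0$ if the weights of $M$ are less than $2e$. We denote the series $\sum_et^e\ch T_e$ by $R(m)$ if $M=\nabla(m)$, and by $R(m,l)$ if $M=O_mT(l)$.

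We write $\PHom$ for the space of homomorphisms which factor through a projective module. For $0\leq a\leq p-1$ let $\mu_a(T)$ be the module $\PHom_{(\SL_2)_1}(L(p-1-a),T)$, with the Frobenius twist removed. The functor $\mu_a$ takes $T(p-1+a)\otimes T(l)^F$ to $T(l)$ and kills all other indecomposable tilting modules. It therefore preserves minimal complexes. We apply it to the derived category by means of tilting complexes. If $M$ has a good filtration then $\mu_{a'}(T(p-1+a)\otimes M^F)$ is $M$ for $a'=a$ and $0$ otherwise.

Part (i) of the next result is a form of Parker's recursion, \cite{Parker}. In the formulas, $F$ does not act on $t$.

\begin{proposition} (i) We have $R(pk+p-1)=\chi(p-1)R(k)^F$. For $0\leq b\leq p-2$ put $b_i=b$ for $i$ even and $b_i=p-2-b$ for $i$ odd. Then
$$R(pk+b)=\sum_{i=0}^{k-1}t^i\,\ch T(p+b_i)\,R(k-1-i)^F+t^k\chi(b_k).$$

(ii) If $l\leq p-1$ then $R(m,l)$ is $\chi(l)$ for $l\leq m$ and is $0$ otherwise. Suppose that $l=p-1+a+pl'\geq p$, with $0\leq a\leq p-1$. Let $k$ be the largest integer of the parity of $l'$ with $pk+p-1+a\leq m$, and put $m'=p(k+2)+p-1-a$. Then
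$$R(m,l)=\ch T(p-1+a)\,R(k,l')^F+\epsilon R(m'),$$
where $\epsilon=(T(l'):\nabla(k+2))$ if $m'\leq m$, and $\epsilon=0$ otherwise.
\end{proposition}

\begin{proof} (i) The first formula comes from $\nabla(pk+p-1)=\St\otimes\nabla(k)^F$. For $k\geq1$ we have exact sequences
$$0\to\nabla(p(k-1)+p-2-b)\to T(p+b)\otimes\nabla(k-1)^F\to\nabla(pk+b)\to0.$$
Splicing these gives a resolution of $\nabla(pk+b)$ with $i$th term $T(p+b_i)\otimes\nabla(k-1-i)^F$, for $i<k$, and last term $T(b_k)$. So the only small term of the minimal resolution is $T(b_k)$. Moreover $\mu_a\nabla(pk+b)$ has cohomology $\nabla(k-1-i)$ in degree $-i$, for those $i<k$ with $b_i+1=a$. The obstructions to splitting lie in the groups $\Ext^{i'-i+1}(\nabla(k-1-i),\nabla(k-1-i'))$, $i'>i$, which vanish by Lemma 2.1. Hence
\begin{equation}\label{split}
\mu_a\nabla(pk+b)\cong\bigoplus_{i<k,\ b_i+1=a}\nabla(k-1-i)[i],
\end{equation}
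and the formula follows.

(ii) Put $M=O_mT(l)$. It contains $T(p-1+a)\otimes(O_kT(l'))^F$, with quotient $\nabla(m')^{\oplus\epsilon}$, and $\epsilon\leq1$. We may assume that $\epsilon=1$. Then the minimal resolutions of $M$ and $\nabla(m')$ have the same small terms, and $\mu_{a'}M=\mu_{a'}\nabla(m')$ for $a'\neq a$. There is also an exact sequence
$$0\to M\to T(p-1+a)\otimes(O_{k+2}T(l'))^F\to\nabla(p(k+3)+a-1)\to0.$$
By (\ref{split}), $\mu_aM$ is the fibre of a map $O_{k+2}T(l')\to\bigoplus_{i\ {\rm even}}\nabla(k+2-i)[i]$. The component with $i=0$ is the natural surjection, and the others vanish by Lemma 2.1. So $\mu_aM\cong O_kT(l')\oplus\mu_a\nabla(m')$, by (\ref{split}) again.
\end{proof}

For $H$ we let $\mu(T)$ be $\PHom_{H_1}(\one,T)$, with the twist removed. This kills the layers of level prime to $p$. On level $p\ell$ it is $\mu_{p-1}$, with values of level $\ell$. By (\ref{split}), for non-zero induced modules,
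\begin{equation}\label{muw}
\begin{split}
\mu\nabla\la(\ell-j)p,jp+1\ra&\cong\textstyle\bigoplus_m\nabla(m)[\ell-2j-2-m],\\
\mu\nabla\la(\ell-j)p+1,jp\ra&\cong\textstyle\bigoplus_m\nabla(m)[\ell-2j-1-m],
\end{split}
\end{equation}
where $m$ has the parity of $\ell$ and $0\leq m\leq\ell-2j-2$. The dual formulas hold for Weyl modules.

\section{Relatively projective modules for $\SL(2|1)$.}

Let $G=\SL(2|1)$. Its even part is $H$, and its natural module is $V=U\oplus\dt$, with $\dt$ odd. Modules are finite dimensional rational supermodules, and we ignore parity shifts. Characters are characters of $H$. The odd part of the Lie algebra is $\fu^+\oplus\fu^-$, where $\fu^+\cong U$ raises the level and $\fu^-\cong U^*$ lowers it. We put $P=H\ltimes\fu^-$ and $P'=H\ltimes\fu^+$. The quotient of $G$ by its Frobenius kernel $G_1$ is $H/H_1$, so a twist $M^F$ of an $H$-module is a $G$-module.

For an $H$-module $M$, the Kac module $\cK(M)=\tbw(U)\otimes M$ is obtained by tensor induction from $P$. The character of $\cK(\nabla\la r,s\ra)$ is
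$$[r,s]=\kappa\la r,s\ra,\qquad\text{where }\kappa=(1+x_1)(1+x_2).$$
The character dual to $[r,s]$ is $[-s,-r]$. The Casimir elements of degrees $2$ and $3$ give central elements which act on this module as $rs$ and $rs(r+s)$, see \cite{Kujawa}. By a \emph{block} we mean a joint generalised eigenspace of these two elements. The pairs with $p\mid rs$ form the \emph{principal} block. The other blocks are \emph{typical}, and correspond to the unordered pairs $\{r,s\}$ of non-zero residues modulo $p$. Every character is a combination of the $[r,s]$, possibly infinite in the direction of increasing level. Projection onto a block retains the terms which belong to that block.

For $n\in{\mathbb Z}$ put $h_n=\la n+1,0\ra+\la n+1,1\ra=\sum_{i\geq0}(-1)^i[n+1+i,0]$. Then $h_1=\ch V$ and
\begin{equation}\label{pieri}
h_1h_n=h_{n+1}+[n+1,1],\qquad h_1[r,s]=[r+1,s]+[r,s+1]+[r+1,s+1].
\end{equation}
For $0\leq k\leq p-1$ put $V_k=S^kV$ and $V_{-k}=V_k^*$, with characters $h_k$ and $-h_{-k-1}$. Each has at most two layers. These are simple for $H_1$ and are joined in both directions by odd operators. So the $V_k$ are simple for $G_1$. Their first layers realise all $2p-1$ pairs of residues $(r,s)$ with $rs=0$, so they are all the simple $G_1$-modules in the principal block. By (\ref{pieri}),
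\begin{equation}\label{transl}
V\otimes V_k=V_{k+1}\oplus(\text{a sum of typical modules}),\qquad 1-p\leq k\leq p-2.
\end{equation}

Let $\E$ be the category of $G$-modules which are tilting modules for $H$. It is closed under tensor products and duals, and its short exact sequences split over $H$. Let $\Ind$ denote tensor induction from $H$ to $G$. It agrees with coinduction, since the top exterior power of $\fu^+\oplus\fu^-$ is trivial. Let $\cP$ consist of the summands of the modules $\Ind T$, with $T$ tilting. Then $\E$ is a Frobenius category, $\cP$ is its class of projective and injective objects, and $\cP\otimes\E\subseteq\cP$. The module $\Ind T$ is filtered by the $\cK(\tbw^iU^*\otimes T)$.

\begin{lemma} For $r>s$ there is a unique indecomposable $Y\la r,s\ra$ in $\cP$ with first layer $T\la r,s\ra$, and these are all the indecomposables in $\cP$. Dually, an indecomposable in $\cP$ is determined by its last layer.
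\end{lemma}

\begin{proof} Over $P'$, a module $Y\in\cP$ is a direct sum of modules $\tbw(U)\otimes T$, by the Krull--Schmidt theorem. So if $Y_1$ is its first layer then $\cK(Y_1)\to Y$ is injective, with cokernel in $\E$. Let $Y'\in\cP$ have first layer $Y_1'$ of the same level. Since $Y'$ is injective in $\E$, the map $\Hom_G(Y,Y')\to\Hom_H(Y_1,Y_1')$ is onto. Hence if $Y$ is indecomposable then $Y_1$ is indecomposable and determines $Y$. Finally, $\Ind(T\otimes\dt)$ has first layer $T$.
\end{proof}

We call $Y\la r,s\ra$ small or large according as $T\la r,s\ra$ is. The large ones are projective for $G_1$. We define
\begin{align*}
q_0&=[p-1,-p]+[p,-p]+[p,1-p]+[0,-1]+[1,0],\\
q_k&=[p,k-p]+[p,k+1-p]+[k,0]+[k+1,0]\qquad(1\leq k\leq p-2),\\
q_{p-1}&=[p,-1]+[p-1,0]+[p,0],
\end{align*}
and we let $q_{-k}$ be the dual of $q_k$.

\begin{proposition} The indecomposables in $\cP$ are the following.

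(i) The modules $Y\la r,s\ra=\cK(T\la r,s\ra)$, for $p\nmid rs$.

(ii) The large modules in the principal block. These are the $Q_k\otimes T^F$, with $|k|\leq p-1$ and $T$ indecomposable tilting. Here $Q_k$ has character $q_k$ and is the injective hull of $V_k$ for $G_1$.

(iii) The small modules in the principal block. Up to powers of $\dt^p$, their characters are
$$\begin{array}{ll}
[k,0]+[k+1,0]\quad(1\leq k\leq p-2),&[p-1,0]+[p,0]+[p,1],\\
{[0,-k]+[0,1-k]}\quad(2\leq k\leq p-1),&[0,-1]+[1,0].
\end{array}$$
\end{proposition}

\begin{proof} (i) In this case $\cK(T)$ is a block component of $\Ind(T\otimes\dt)$, as one sees from the value of $r+s$ modulo $p$.

(ii) For $k\geq0$, the module $T\la p,k+1-p\ra$ is the injective hull of $S^kU$ for $H_1$. Let $Q_k$ be the principal component of $\Ind T\la p,k+1-p\ra$, and put $Q_{-k}=Q_k^*$. The Kac filtration gives the characters. Among the layers of all the $V_j$, the $H_1$-module $S^kU$ occurs only once, in $V_k$. By reciprocity, $Q_k$ is injective for $G_1$ with socle $V_k$. The module $Q_k\otimes T^F$ lies in $\cP$. It is indecomposable, because its $G_1$-socle $V_k\otimes T^F$ is. The first layers of the $Q_k$ are the $T\la p,k-p\ra$, $1\leq k\leq p-1$, and the $T\la p-1-k,-p\ra$, $0\leq k\leq p-1$. So every large $T\la r,s\ra$ with $p\mid rs$ is the first layer of some $Q_k\otimes T^F$.

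(iii) These are the characters of the principal components of the modules $\Ind(T\otimes\dt)$, with $T$ small. By (ii), $Y\la p,0\ra$ involves $[p+1,0]$, so it is not a summand. Hence a second summand would be a single Kac module $\cK(T')$, with $T'$ small. Being free over $\tbw(\fu^-)$, it would be generated by its last layer. But it has a quotient $V_j\otimes\dt^{pi}$, in which its last layer maps to zero.
\end{proof}

The first and last layers of a small $Y$ are small. Their levels differ by $2$ in case (i) and by at least $3$ in case (iii).

Let $\pi_k(Y)$ be $\PHom_{G_1}(V_k,Y)$, with the twist removed, and put $\pi=\pi_0$. Then $\pi_k(Y)=\pi(V_{-k}\otimes Y)$ and $\pi_k(Q_k\otimes T^F)=T$. All other indecomposables in $\cP$ are killed by $\pi_k$. (Those in (iii) have dimension less than $12p\leq\dim Q_k$.) So $\pi_k$ preserves minimal complexes.

We have $V\otimes V^*=\one\oplus{\rm Lie}(G)$, and the simple module ${\rm Lie}(G)$ is $\cK(U^*)=Y\la1,-1\ra$. So $V$ is invertible in the stable category $\E/\cP$. Hence, for $n\geq0$, the module $V^{\otimes n}$ has a unique indecomposable summand $V_n$ outside $\cP$. We put $V_{-n}=V_n^*$. This agrees with the earlier notation, and $V_m\otimes V_n$ is the sum of $V_{m+n}$ and a module in $\cP$. For $n\geq0$ the difference $\ch V_n-h_n$ is a finite combination of the $[r,s]$, by (\ref{pieri}). So $V_n$ lies in the principal block.

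\begin{lemma} Let $n=(p-1)k+a\geq0$, with $0\leq a\leq p-2$. Then $\ch V_n\equiv\vartheta^kh_a$. The module $V\otimes V_n$ has at most one small summand, and this is typical.
\end{lemma}

\begin{proof} The character of $V_{p-1}^{\otimes k}\otimes V_a$ is congruent to $\vartheta^kh_a$, which occupies at most two consecutive levels. So this module has no small summand, and the first claim follows. The class $\vartheta^kh_ah_1$ lies within three consecutive levels, and in the third it has at most one term. This gives the second claim.
\end{proof}

\section{The determination of the characters of the modules $V_n$.}

We put $[r,s]^+=[r,s]$ if $r>s$ and $[r,s]^+=0$ otherwise.

\begin{definition} (i) For $n\geq0$ let
$$v_n=h_n+\sum_{j\geq1}o_j(n)+\sum_{j\geq0}e_j(n),\qquad o_j(n)=[n+2j-jp,\,jp]^+.$$
Here, writing $n+2j+1=up+b$ with $0\leq b<p$, we put $e_j(n)=[(u-j)p,\,jp+b]^+$ if $b\neq0$ and $e_j(n)=0$ if $b=0$.

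(ii) For $\ell\geq1$ let $\Theta_\ell$ be the tilting module of level $\ell$ with character $\chi(\ell-2)+\chi(\ell-4)+\cdots$, the sum ending with $\chi(1)$ or $\chi(0)$. (Thus $\Theta_1=0$. Existence is shown in Proposition 4.4.) Put
$$c_\ell(n)=\sum_{e\geq0,\ e+n+\ell\ {\rm even}}\ \epsilon_e\sum_T\ch\Omega^e(O_mT),\qquad m=n+e-2-(p-1)\ell.$$
Here $\epsilon_0=1$ and $\epsilon_e=2$ for $e>0$, and $T$ runs over the indecomposable summands of $\Theta_\ell$ of highest weight greater than $m$. Put $c(n)=\sum_\ell c_\ell(n)$.
\end{definition}

A non-zero term has $2e\leq m$. So the sums are finite and $c(n)=0$ for $n\leq0$. All terms are given by Proposition 2.2.

Let $C_n$ be the minimal Tate complex of $V_n$. This is the minimal complex in $\cP$, contractible over $H$, such that $V_n$ is the kernel of $C_n^0\to C_n^1$. It lies in the principal block, and $V_m\otimes C_n$ is homotopy equivalent to $C_{m+n}$.

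\begin{lemma} There are virtual characters $c'(n)$, zero for $n\leq0$, such that $\ch V_n=v_n+\sum_{|k|\leq p-1}q_k\,c'(n-k)^F$ for all $n\geq0$.
\end{lemma}

\begin{proof} Let $\Phi$ denote multiplication by $h_1$ followed by projection onto the principal block. Let $J$ be the group of characters $q_{1-p}f^F$, where $f$ is a virtual character of $H$. By (\ref{transl}), for $Y\in\cP$ in the principal block we have $\pi_k(V\otimes Y)=\pi_{k-1}(Y)$ whenever $k\neq1-p$. So $\Phi q_k\in q_{k+1}+J$ for $k<p-1$, and $\Phi q_{p-1}\in J$.

Write $V\otimes V_n=V_{n+1}\oplus M$. Then $V\otimes C_n$ has the contractible summand $M\to M$. For $k\neq1-p$ the complex $\pi_k(V\otimes C_n)=\pi_{k-1}(C_n)$ is minimal, so $\pi_k(M)=0$. With Lemma 3.3 this gives $\Phi\,\ch V_n\in\ch V_{n+1}+J$.

We claim that also $\Phi v_n\in v_{n+1}+J$. By (\ref{pieri}), $\Phi$ takes $h_n$, $o_j(n)$, $e_j(n)$ to $h_{n+1}$, $o_j(n+1)$, $e_j(n+1)$, with two exceptions.

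(a) If $p\mid n+2j+1$ then $e_j(n)=0$, and $e_j(n+1)$ appears as an extra term in $\Phi o_j(n)$, or in $\Phi h_n$ if $j=0$.

(b) If $j\geq1$ and $n+2j=(w+j)p$ then $e_{j-1}(n+1)=0$, and
$$o_j(n)+e_{j-1}(n)=[wp,jp]^++[wp,jp-1]^+.$$
For $w\leq j$ the image of this sum is $o_j(n+1)$. For $w>j$ it is $o_j(n+1)$ plus
$$[wp,jp]+[wp,jp+1]+[wp+1,jp]=q_{1-p}\,\chi(w,j+1)^F.$$

This proves the claim. Since $v_0=1$, induction gives $\ch V_n=v_n+\sum_kq_kc'_k(n)^F$, where $c'_k(0)=0$ and $c'_k(n+1)=c'_{k-1}(n)$ for $k\neq1-p$. We take $c'=c'_0$.
\end{proof}

We now fix $\ell\geq1$, and from here to the end of the section retain only the part of level $\ell$ in the values of $\pi$ and $\mu$. We put $Z_n=\pi(C_n)$ and $n'=n-1-(p-1)\ell$. The letter $m$ ranges over the weights $\ell-2,\ell-4,\ldots\geq0$.

Let $\cK=\cK(\one)$, and let $\cK'$ be its analogue for $P'$. There are exact sequences
\begin{equation}\label{kac}
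0\to V\to\cK\to\one\to0,\qquad 0\to V^*\to\cK'\to\one\to0.
\end{equation}
Put $W_n=\pi(\cK\otimes C_n)$ and $W_n'=\pi(\cK'\otimes C_n)$. In the homotopy category of complexes of tilting modules we obtain triangles
\begin{equation}\label{tri}
Z_{n+1}\to W_n\to Z_n\to Z_{n+1}[1],\qquad Z_{n-1}\to W'_n\to Z_n\to Z_{n-1}[1].
\end{equation}

\begin{lemma} (i) For $k\geq0$, the part of level $k$ of the complex of invariants $C_n^{\fu^-}$ is homotopy equivalent to the minimal resolution of $\nabla(k)$, placed so that $T_0$ is in degree $k-n$.

(ii) The complexes $W_n$ and $W_n'$ are homotopy equivalent to the bounded minimal complexes representing $\bigoplus_m\nabla(m)[n'+1-m]$ and $\bigoplus_m\Delta(m)[m+1-n']$, respectively.

(iii) The terms of $Z_n$ have $\SL_2$-weights at most $\ell-2$. There is a constant $g=g(\ell)$ such that $Z_n^d=0$ for $|d|<|n|-g$.
\end{lemma}

\begin{proof} (i) The module $\cK'$ is induced from $H$ when restricted to $P$. So by (\ref{kac}) we have $C_n\simeq C_0[n]$ over $P$. Similarly $C_n\simeq C_0[-n]$ over $P'$. Over $P$ we may replace $C_0$ by the spliced reduced bar resolutions of $\one$. The invariants in degree $d\geq0$ then have levels between $d$ and $2d$, and those in negative degrees have negative levels. So in level $k$ we have a bounded complex of tilting modules. Its only cohomology is $\Ext^k_{\bigwedge(\fu^-)}(K,K)=S^kU$, in degree $k$.

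(ii) The module $\cK$ is coinduced from the character $\dt$ of $P$. By reciprocity, $\pi(\cK\otimes Y)=\mu(\dt\otimes Y^{\fu^-})$, naturally in $Y\in\cP$. So $W_n$ is $\mu\nabla\la p\ell,1\ra$, placed in degree $p\ell-2-n$. Likewise $W_n'$ is obtained by applying $\mu$ to the coinvariants of $\fu^+$. The $k$th homology of $\tbw(\fu^+)$ is $\Delta(k)$, so $W'_n$ is $\mu\Delta\la p\ell+1,0\ra$, placed in degree $n-1-p\ell$. Now apply (\ref{muw}).

(iii) For an indecomposable $T$ let $z(n,d)$ be its multiplicity in $Z_n^d$. It is the dimension of the $d$th cohomology of the complex obtained by applying $\Hom(T,-)/{\rm rad}$. By (ii) and (\ref{tri}), we have $z(n+1,d+1)=z(n,d)$ when $|d+n|$ is large, and $z(n-1,d+1)=z(n,d)$ when $|d-n|$ is large. Both hold without restriction if $T$ has highest weight greater than $\ell-2$. Now $C_n^0$ is a summand of $\Ind V_n$, whose levels are at least $n-2$ for $n\geq0$ and at most $n+2$ for $n\leq0$. So $Z_n^0=0$ for large $|n|$, and both claims follow.
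\end{proof}

Let $S$ be the quasi-hereditary algebra whose modules are the $H$-modules of level $\ell$ with $\SL_2$-weights at most $\ell-2$. We work in its unbounded derived category. By Ringel duality, complexes of tilting modules correspond to complexes of projective modules over an algebra of finite global dimension. So the terms of a minimal complex are determined by its class in the derived category.

\begin{proposition} The module $\Theta=\Theta_\ell$ exists. In the derived category, $Z_n$ is the direct sum, over all integers $i$ of the parity of $n'+\ell$, of the complexes
$$O_{n'+i}\Theta\longrightarrow(O_{n'-i-2}\Theta)^\circ,$$
placed in degrees $i$ and $i+1$. The map is the natural one through $\Theta\cong\Theta^\circ$.
\end{proposition}

\begin{proof} Let ${\sf A}$ and ${\sf B}$ be the complexes $\cK\to\one$ and $\cK'\to\one$, in degrees $-1$ and $0$. For $a,b\geq0$ put
$$Z(a,b)=O_{\ell-2}\,\pi(C_n\otimes{\sf A}^{\otimes a}\otimes{\sf B}^{\otimes b}).$$
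By (\ref{kac}) and Lemma 4.3(iii), $Z(a,b)\simeq Z_{n+a-b}[a+b]$. The inclusions of $\one$ in ${\sf A}$ and ${\sf B}$ give commuting inclusions of these complexes. By Lemma 4.3(ii),
\begin{align*}
Z(a+1,b)/Z(a,b)&\text{ has cohomology }\nabla(m)\text{ in degree }m-n'-2-2a,\\
Z(a,b+1)/Z(a,b)&\text{ has cohomology }\Delta(m)\text{ in degree }n'-m-2-2b.
\end{align*}
Since $\cK\otimes\cK'=\Ind\one$ and $C_n$ is contractible over $H$, the complex $C_n\otimes\cK\otimes\cK'$ is contractible. So the maps between the first quotients given by increasing $b$ are quasi-isomorphisms. The same holds for the second quotients and $a$. Put
$$A_a=\bigcup_bZ(a,b),\qquad A=A_0,\qquad B=\bigcup_aZ(a,0),\qquad Z^\infty=\bigcup_{a,b}Z(a,b).$$
Then $A/Z(0,0)\to Z^\infty/B$ is a quasi-isomorphism. Thus $Z_n$ is the fibre of $A\to Z^\infty/B$.

\medskip

{\it Step 1. Cohomology.} We have $H^i(A_a)=H^{i+a+b}(Z_{n+a-b})$ for $b$ large. So $H^i(A_{a+1})\cong H^{i+2}(A_a)$, and $H^i(A)=0$ for $i\ll0$, by Lemma 4.3(iii). Consider the long exact sequence of $A_0\subseteq A_1$. By induction on $i$, the cohomology of $A$ vanishes unless $i$ has the parity of $n'+\ell$. For such $i$ we get exact sequences
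$$0\to H^i(A)\to H^{i+2}(A)\to\nabla(n'+i+2)\to0,$$
where the last term is omitted if its weight is not one of the $m$. The same applies to each $A_a$. Hence $H^i(Z^\infty)$ is filtered by the $\nabla(m)$, each occurring once. The submodule $H^i(A)$ accounts for those with $m\leq n'+i$, and the quotient $H^i(Z^\infty/A)$ for those with $m\geq n'+i+2$.

In the same way $H^i(Z^\infty)$ is filtered by the $\Delta(m)$. The submodule $H^i(B)$ accounts for those with $m\geq n'-i$, and $H^i(Z^\infty/B)$ for those with $m\leq n'-i-2$. So $H^i(Z^\infty)$ is a tilting module $\Theta$ with the required character. Moreover $H^i(A)=O_{n'+i}\Theta$ and $H^i(Z^\infty/B)=(O_{n'-i-2}\Theta)^\circ$.

\medskip

{\it Step 2. Splitting.} The hypercohomology spectral sequences converge, since $S$ has finite global dimension. As $\Theta$ has no self-extensions, we can choose an isomorphism $Z^\infty\cong\bigoplus_i\Theta[-i]$ which is the identity on cohomology.

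Let $\nabla(m)$ be a section of $H^i(A)$ and $\nabla(\tilde m)$ a section of $H^j(Z^\infty/A)$. Then $i-j\geq m-\tilde m+2$, so $\Ext^{i-j}(\nabla(m),\nabla(\tilde m))=0$, by Lemma 2.1. Therefore $\Hom(H^i(A)[-i],Z^\infty/A)=0$, and the map $H^i(A)[-i]\to\Theta[-i]\to Z^\infty$ lifts to $A$. These lifts give an isomorphism $\bigoplus_iH^i(A)[-i]\cong A$ over $Z^\infty$.

Dually, let $\Delta(m)$ be a section of $H^i(Z^\infty/B)$ and $\Delta(\tilde m)$ a section of $H^j(B)$. Then $j-i\geq m-\tilde m+2$, and so $\Hom(B,H^i(Z^\infty/B)[-i])=0$. Hence the projections $Z^\infty\to\Theta[-i]\to H^i(Z^\infty/B)[-i]$ factor through $Z^\infty/B$, and identify it with the sum of its cohomology groups. Thus $A\to Z^\infty/B$ is the direct sum of the maps in the statement.
\end{proof}

Let $z_n^d=\ch Z_n^d$. For $d\geq0$ let $\tilde z_n^d$ be the sum of those $\chi(m)$ for which $d-|n'-m|$ is even and non-negative.

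\begin{lemma} We have $z_n^d=\tilde z_n^d$ for large $d$, and $\sum_{d\geq0}(-1)^d(z_n^d-\tilde z_n^d)=c_\ell(n)$.
\end{lemma}

\begin{proof} The $i$th complex of Proposition 4.4 is a sum of complexes $O_{n'+i}T\to(O_{n'-i-2}T)^\circ$, one for each indecomposable summand $T$ of $\Theta$. If both terms equal $T$ then this is zero. Otherwise we splice the minimal resolution of the first term to the minimal coresolution of the second. The joining map factors through $T$, which is not a summand of both its source and its target. So the result is minimal. For large $i$ the $i$th complex is just $\Theta[-i]$, and the first claim follows.

For $i\geq0$ the $i$th complex has Euler characteristic $(-1)^i\tilde z_n^i$. Its terms in negative degrees contribute $-\ch\Omega^{i+1}(O_{n'+i}\Theta)$ to this. So it contributes $\ch\Omega^e(O_{n'+e-1}\Theta)$ to our sum, where $e=i+1$.

For $i<0$ put $e=-i-1$. The terms in degrees $d\geq0$ come from the coresolution, and contribute $\ch\Omega^e(O_{n'+e-1}\Theta)$. If $e=0$ we must omit the cancelled summands, which are the $T$ of highest weight at most $n'-1$. For $e>0$, summands of highest weight at most $n'+e-1$ contribute nothing in either case. The total is $c_\ell(n)$.
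\end{proof}

\begin{theorem} For $n\geq0$ we have
$$\ch V_n=v_n+\sum_{k=1-p}^{p-1}q_k\,c(n-k)^F.$$
\end{theorem}

\begin{proof} Let $\phi$ be the linear map on characters of $H$ which takes $\ch T$ to $\ch\mu(\dt\otimes T)$, for $T$ tilting. It depends only on the part of level $p\ell-2$. For $Y\in\cP$ we have $\ch Y/\kappa=\ch Y^{\fu^-}$, and so
$$\phi(\ch Y/\kappa)=\ch\pi(\cK\otimes Y)=\ch\pi_0(Y)+\ch\pi_{-1}(Y).$$
By Lemma 4.2, the part of level $\ell$ of $c'(n)+c'(n+1)$ is $\phi((\ch V_n-v_n)/\kappa)$. For $\ell\leq0$ this is zero, since $V_n$ and $v_n$ have no negative levels. So it is enough to show that it equals $c_\ell(n)+c_\ell(n+1)$ for $\ell\geq1$.

Take a large $D$ of the parity of $n+\ell$, and let $M$ be the kernel of $C_n^D\to C_n^{D+1}$. Then $\ch V_n=\sum_{0\leq d<D}(-1)^d\ch C_n^d+(-1)^D\ch M$. By the Koszul complex, $\ch M/\kappa$ is the Euler characteristic of the cohomology of $\tbw(\fu^-)$ with coefficients in $M$. In level $p\ell-2$ the higher cohomology vanishes, and the complex $C_n^{\fu^-}$ is split exact near degree $D$, by Lemma 4.3(i). So $\phi(\ch M/\kappa)$ is the character of the kernel of $W_n^D\to W_n^{D+1}$.

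Now $W_n$ has the minimal subcomplex $\pi_{-1}(C_n)\cong Z_{n+1}$, with quotient $Z_n$. By parity $Z_n^D=Z_{n+1}^{D+1}=0$, so the kernel is all of $W_n^D$. With Lemma 4.5 this gives
\begin{align*}
\phi(\ch V_n/\kappa)&=\sum_{d=0}^D(-1)^d(z_n^d+z_{n+1}^d)\\
&=c_\ell(n)+c_\ell(n+1)+\sum_{d=0}^D(-1)^d(\tilde z_n^d+\tilde z_{n+1}^d).
\end{align*}
In the last sum, $\chi(m)$ occurs once in each degree from $\min(|n'-m|,|n'+1-m|)$ to $D$. So that sum is $(-1)^{n+\ell}\sum_{m>n'}\chi(m)$.

It remains to see that this is $\phi(v_n/\kappa)$. Put $i=p\ell-2-n$, so that $m>n'$ means $m\geq\ell-2-i$. If $i<0$ then both are zero. Otherwise the part of level $p\ell$ of $\dt\cdot v_n/\kappa$ is
\begin{align*}
-\la p\ell,1\ra+\la(\ell-j)p,jp+1\ra&\qquad\text{if }i=2j-1,\\
\la p\ell,1\ra+\la(\ell-j)p+1,jp\ra&\qquad\text{if }i=2j-2,
\end{align*}
where a second term with non-dominant weight is omitted. In both cases (\ref{muw}) gives $(-1)^i\sum_{m\geq\ell-2j}\chi(m)$, as required.
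\end{proof}

\section{The modules attached to special partitions.}

The graded algebra $\barS(E\otimes V)=\barS(E\otimes U)\otimes\tbw(E\otimes\dt)$ is a module for $\GL(E)\times G$. Its $\alpha$-weight space for $\GL(E)$ is $\barS^\alpha V=\barS^{\alpha_1}V\otimes\barS^{\alpha_2}V\otimes\cdots$. The top component of $\barS(V)$ is $D=\barS^{2p-1}V=\dt^p$, and multiplication into $D$ is a perfect pairing. So
\begin{equation}\label{trunc}
\barS^kV=V_k\quad(0\leq k<p),\qquad\barS^kV=V_{k-2p+1}\otimes D\quad(p\leq k<2p).
\end{equation}
For a partition $\nu$ of $r$, choose a primitive idempotent $e_\nu$ of the Schur algebra $S(N,r)$ which lies under the weight idempotent of $\nu$ and does not kill $L(\nu)$. We put $X(\nu)=e_\nu\barS^r(E\otimes V)$. Then
\begin{equation}\label{dec}
\barS^\alpha V\cong\bigoplus_\nu X(\nu)^{\oplus\dim L(\nu)^\alpha},
\end{equation}
and $X(\nu)\in\E$. The character of $X(\nu)$ is obtained from $\xi(\nu)$ by putting $y=x_1x_2$. We often identify the two, since $\xi(\nu)$ is homogeneous of degree $|\nu|$. The coefficient of $y^c$ corresponds to the layer of level $|\nu|+c$.

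If $\nu$ is restricted then $X(\nu)\cong eV^{\otimes r}$, for a primitive idempotent $e$ of the group algebra of the symmetric group. We define $X_0(\nu)$ in the same way as $X(\nu)$, with $U$ in place of $V$. Its character is $\xi_0(\nu)$. By row removal, the idempotent which acts as $1\otimes e_\nu$ on $D^{\otimes j}\otimes\barS^\nu V$ kills $L(\rho)$ for all special $\rho$ other than $((2p-1)^j,\nu)$. On the latter it has rank one. So it is primitive in the image of the Schur algebra, and
\begin{equation}\label{rowrem}
X((2p-1)^j,\nu)\cong D^{\otimes j}\otimes X(\nu).
\end{equation}

Put $\varpi(a,b)=(b+p-2,a)$. For a beginning term $\tau=(p-2)^kab$ and $t\geq0$ we define
$$\gamma(\tau,t)=\varpi^{k+t}(a,b)+(t,t).$$
This is the highest weight of a small module.

\begin{lemma} (i) If $\nu$ is of the second kind then $\xi(\nu)\equiv0$. If $\lambda_1\leq p-1$ then $\xi(\lambda+p\omega_t)\equiv\vartheta^t\xi(\lambda)$ and $\xi(p-1,\lambda)\equiv\vartheta\,\xi(\lambda)$.

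(ii) If $\tau$ is a beginning term then $\xi_0(\tau+p\omega_t)\equiv\chi(\gamma(\tau,t))$.

(iii) Let $\nu=\tau+\omega_c+p\omega_t$. If $\omega_c$ is a shortest (resp. longest) of the $p-1$ columns of $\tau+\omega_c$, then the first (resp. last) non-zero layer of the congruence class of $\xi(\nu)$ is $\chi(\gamma(\tau,t))\,\dt^c$.
\end{lemma}

\begin{proof} (i) By (\ref{trunc}) and (\ref{fusion}) we have $\ch\barS^{k+p}V\equiv\vartheta h_k$ for $0\leq k<p$. So (\ref{dec}) gives
$$\sum_\nu\ch L(\nu)\,\xi(\nu)\equiv\prod_i\Bigl(\sum_{k<p}h_kz_i^k\Bigr)\cdot\sum_t\vartheta^t\,\ch(\tbw^tE)^F.$$
The first factor is a combination of the $\ch L(\lambda)$ with $\lambda_1\leq p-1$. The first two claims follow from Steinberg's theorem. For the third, take the coefficient of $z_1^{p-1}$ in the first factor and use row removal and $h_{p-1}\equiv\vartheta$.

(ii) The same argument applies to $U$, with first factor $\prod_i\sum_{k\leq p-2}\chi(k,0)z_i^k$. It gives $\xi_0(\tau+p\omega_t)\equiv\vartheta^t\chi(p-2,0)^k\xi_0(a,b)$. Using two variables $z_i$ we find $\xi_0(a,b)\equiv\chi(a,b)$. Now apply (\ref{fusion}).

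(iii) By (i) we may take $t=0$. If $\omega_c$ is a longest column we take $N=c$, and find that $\xi_c(\nu)=\xi_0(\tau)$ and $\xi_{c'}(\nu)=0$ for $c'>c$. If it is a shortest column then $\nu=((p-1)^c,\tau')$ and $\tau=((p-2)^c,\tau')$. So $\xi(\nu)\equiv\vartheta^c\xi(\tau')$, whose first layer is $\vartheta^c\xi_0(\tau')\equiv\dt^c\xi_0(\tau)$.
\end{proof}

\begin{lemma} Each $X(\nu)$ lies in a single block. For special partitions of a given degree, the blocks agree if and only if the $p$-cores agree. All $\la r,s\ra$ occurring in $\xi_0(\nu)$ have the same unordered pair of residues.
\end{lemma}

\begin{proof} By (\ref{cauchy}), $\xi(\nu)$ is a combination of products $hs_\mu f^F$, where $\mu$ has the same core as $\nu$. The factor $f^F$ does not affect the block. We have $hs_{(a)}=h_a$ and $hs_{(a,b,1^c)}=[a+c+1,b+c]$. The set $\{\mu_i-i\}$ is obtained from $\{-2,-3,\ldots\}$ by inserting $a-1$ in the first case. In the second it is obtained by inserting $a-1$ and $b-2$ and deleting $-c-2$. The core is equivalent to the corresponding formal signed sum of residues. This sum reduces to the single residue $|\mu|-1$ exactly in the principal block. Otherwise, given $|\mu|$ modulo $p$, it is equivalent to the pair of residues of $a+c+1$ and $b+c$. The last claim is proved in the same way, with $y=0$.
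\end{proof}

The partition $(p,1)$ is a core, so $Y_0=X(p,1)$ has character $[p+1,1]$. Thus $Y_0=\cK(\St\otimes\dt)$, where $\St=\nabla\la p,0\ra$.

\begin{lemma} Let $k\geq0$ and $r=p+1+k(2p-1)$. The $\GL(E)$-module $M=\Hom_G(D^{\otimes k}\otimes Y_0,\barS^r(E\otimes V))$ is generated by any split embedding.
\end{lemma}

\begin{proof} The maps which are not split embeddings form a proper submodule, so it is enough to show that $M$ has a simple head. Since $Y_0$ is a summand of $\Ind(\St\otimes\dt^2)$, the module $M$ is a summand of $M_0\otimes\tbw^{k+2}E$, where
$$M_0=\Hom_H(T,\barS(E\otimes U)),\qquad T=\St\otimes\dt^{(p-1)k}.$$

Put $a=(k+1)(p-1)$, $b=k(p-1)$ and $\eta=\sigma(a)+\sigma(b)=((2p-2)^k,p-1)$. We claim that $M_0$ is a quotient of the Weyl module $\Delta(\eta)$. Let $L(\eta')$ be a composition factor of $M_0$, so that $\Hom_H(T,X_0(\eta'))\neq0$. Then $L(\eta')$ occurs in $\barS^aE\otimes\barS^bE$, so $\eta'\leq\eta$. Also $\eta'$ is restricted, for otherwise $X_0(\eta')$ would have no component in the block of $T$, by Lemmas 5.1(ii) and 5.2.

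The group algebra of the symmetric group maps onto $\End_H(U^{\otimes(a+b)})$, \cite{DP}. So $X_0(\eta)$ is indecomposable. Its highest weight is $(a,b)$, and so it is $T$. It follows that the image $\Hom_H(T,U^{\otimes(a+b)})$ of $M_0$ under the Schur functor has a simple head, which corresponds to $\eta$. The Schur functor kills no composition factor of $M_0$, so $M_0$ has simple head $L(\eta)$. This proves the claim.

By Pieri's formula the head of $M$ is now multiplicity free, and its constituents are among the $L(\rho)$ with
$$\rho=((2p-1)^{k-d},(2p-2)^d,p-1+e,1^{d+2-e}),\qquad0\leq d\leq k,\quad e\in\{0,1\}.$$
Here $\rho$ must be special. By (\ref{rowrem}) and Lemma 5.2 it must have the same core as $\rho_0=((2p-1)^k,p,1)$. If $d\geq2$ then $\rho$ is restricted, and each of its columns $1$ and $2p-1$ differs in length by at least $2$ from all the others. This is impossible, by Proposition 1.1. If $d\leq1$ and $\rho\neq\rho_0$ then $\rho$ arises from $\rho_0$ by replacing one or two nodes of content congruent to $-k-1$ with nodes of content $-k-2$ or $-k-3$. This changes the core. So $\rho=\rho_0$.
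\end{proof}

\begin{proposition} If $X(\nu)$ has a large summand then it is indecomposable.
\end{proposition}

\begin{proof} Call a $G$-map $f:\barS^\alpha V\to\barS^\beta V$, with $|\alpha|=|\beta|$, \emph{admissible} if for some $j$ the map ${\rm id}_{D^{\otimes j}}\otimes f$ is given by an element of a Schur algebra. Admissible maps are closed under composition and tensor products. They include the permutations of the factors. They also include the multiplication and comultiplication maps between $D$ and $\barS^aV\otimes\barS^{2p-1-a}V$. Since $\barS^aV$ is simple, these are non-zero multiples of the evaluation and coevaluation maps. So admissibility is preserved when tensor factors are moved between source and target by duality. It is also preserved by partial traces.

We regard $Y_0$ as a summand of $\barS^{(p,1)}V$, cut out by an admissible idempotent. By Lemma 5.3, every $G$-map from $D^{\otimes k}\otimes Y_0$ to a module $\barS^\alpha V$ of the same degree is admissible. By duality, every $G$-endomorphism of $\barS^\nu V\otimes Y_0$ is admissible.

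Let $Y$ be a large summand of $X(\nu)$, with projection $e_Y\in\End_G(\barS^\nu V)$. Then $Y$ is a summand of $\Ind T$, with $T$ large, and $T$ is a summand of $T'\otimes Y_0$ for some tilting $H$-module $T'$. So $Y$ is a summand of $Z\otimes Y_0$, where $Z=\Ind T'$. The identity map of $Z\otimes Y_0$ is the partial trace over $Y_0$ of the map which interchanges the last two factors of $Z\otimes Y_0\otimes Y_0$. Hence $e_Y$ is the partial trace of an endomorphism of $\barS^\nu V\otimes Y_0$, and so is admissible. But $1\otimes e_\nu$ is primitive in the image of the Schur algebra. So $e_Y=e_\nu$ on $\barS^\nu V$.
\end{proof}

We now fix a way of writing each special partition $\nu$, and attach to it a triple $(a,b,c)$.

If $\nu$ is of the first kind, we write $\nu=\tau+\omega_c+p\omega_t$ so that $\omega_c$ is a longest or a shortest of the $p-1$ columns of $\tau+\omega_c$. This is possible, because if $c$ lies strictly between two column lengths of $\tau$ then any column may be chosen. We put $(a,b)=\gamma(\tau,t)$.

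If $\nu$ is of the second kind, we write $\nu=\sigma(a)+\sigma(b)+\omega_c$ so that each summand consists of consecutive columns of $\nu$, with $\sigma(a)$ before $\sigma(b)$. This is possible, because the lengths within each summand differ by at most $1$.

In both cases the column $\omega_c$ comes \emph{first}, \emph{last} or, for the second kind only, \emph{in the middle}.

\begin{theorem} Let $\nu$ be special. If $\nu=\sigma(m)+p\omega_t$ then
$$X(\nu)\cong V_{m-(p-1)t}\otimes\dt^{pt}.$$
Otherwise $X(\nu)$ is one of the modules in Proposition 3.2. It is small if $\nu$ is of the first kind and large if $\nu$ is of the second. It is determined as follows.

(i) If $\omega_c$ comes last then its first layer has highest weight $(a+c,b+c)$.

(ii) If $\omega_c$ comes first then its last layer has highest weight $(a+c,b+c)$.

(iii) If $\omega_c$ comes in the middle then its term $[r,s]$ with $r-s$ greatest is $[a+c,b+c]$.
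\end{theorem}

\begin{proof} Let $|\alpha|=|\nu|$, and suppose that exactly $t$ entries of $\alpha$ are at least $p$. Put $m=|\nu|-pt$. By (\ref{trunc}), the only summand of $\barS^\alpha V$ outside $\cP$ is $V_{m-(p-1)t}\otimes\dt^{pt}$. For different $t$ these modules are non-isomorphic, since $V_n$ is stably the $n$th shift of $\one$ over $P$. The sum of the $z^\alpha$ over all such $\alpha$ with entries less than $2p$ is the character of $\barS^mE\otimes(\tbw^tE)^F=L(\sigma(m)+p\omega_t)$. By (\ref{dec}), this summand occurs once in $X(\sigma(m)+p\omega_t)$ and in no other $X(\nu)$.

\medskip

{\it Case 1. $\nu$ is of the second kind.} By Lemma 5.1(i) all summands of $X(\nu)$ are large, so it is indecomposable by Proposition 5.4. The monomial $x_1^ax_2^by^c$ occurs in $\xi(\nu)$. If $x_1^{a'}x_2^{b'}y^{c'}$ occurs then $\nu\leq\sigma(a')+\sigma(b')+\omega_{c'}$. So the first $j$ columns of $\nu$ together are at least as long as any $j$ columns on the right. In the three cases this gives
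$${\rm (i)}\ a'\leq a,\ c'\geq c;\qquad{\rm (ii)}\ c'\leq c,\ a'+c'\leq a+c;\qquad{\rm (iii)}\ a'\leq a,\ b'\geq b.$$
The three descriptions follow. The first two determine $X(\nu)$, by Lemma 3.1. For the third, the term with $r-s$ greatest is $[r,s]$ in a typical $Y\la r,s\ra$. It is $[p,k-p]$ in $q_k$ and $[p-k,-p]$ in $q_{-k}$, for $0\leq k\leq p-1$. These are distinct modulo $p$, and tensoring with $T^F$ adds $p$ times the highest weight of $T$. So this term also determines a large module.

\medskip

{\it Case 2. $\nu=\lambda+p\omega_t$ is of the first kind.} By Lemma 5.1(iii) we have $\xi(\nu)\not\equiv0$. So $X(\nu)$ has no large summand, by Proposition 5.4. If $\lambda=\sigma(m)$ then, by Lemma 5.1(i), the class of $\xi(\nu)$ occupies at most two consecutive levels. So there is no small summand either, and we are done. Otherwise $X(\nu)$ is a sum of small modules. By Lemma 5.1(iii) it is enough to show that these are all isomorphic.

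The classes of the small modules are linearly independent, since they have different first layers. By (\ref{fusion}) and Proposition 3.2 they are permuted by $\vartheta$. So we may assume that $t=0$, and we use induction on $|\lambda|$. Every projective module for a symmetric group is a summand of one induced from the next smaller symmetric group. So $X(\lambda)$ is a summand of $V\otimes Y$, where $Y=X(\lambda^-)$ for some restricted $\lambda^-$ of degree $|\lambda|-1$. The module $Y$ is not large. By induction it is small or is some $V_n$. By Lemma 5.2, it suffices to show that the small summands of $V\otimes Y$ in any one block are isomorphic. For $Y=V_n$ this is Lemma 3.3.

Let $Y$ be small. By (\ref{pieri}), the class of $V\otimes Y$ is a sum of terms $[r,s]$, with $0<r-s<p$, in which $r+s$ lies in a range of four consecutive values. As $p\geq5$, two such terms in the same typical block are equal. The principal block contains at most three terms. This is clear if $Y$ is typical. Otherwise the class of $Y$ has two terms, and each gives one principal term in $V\otimes Y$. Every small module in the principal block has two terms, so there is at most one such summand.
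\end{proof}

\section{The decomposition numbers.}

Putting together Proposition 1.3 and Theorem 5.5, we have the main result.

\begin{theorem} Let $p\geq5$ and let $\lambda=\lambda^0+p\lambda^1+\cdots+p^h\lambda^h$, with all $\lambda^i$ restricted. For all $N$ at least the length of $\lambda$ we have
\begin{align*}
\sum_{\mu_3\leq1}[\nabla(\mu):L(\lambda)]\,hs_\mu&=\sum_{a,b,c}[S^aE\otimes S^bE\otimes\tbw^cE:L(\lambda)]\,x_1^ax_2^by^c\\
&=\sum_{t_0,\ldots,t_h\geq0}y^{t_0}\prod_{i=0}^h\xi_{t_i}(\lambda^i+p\omega_{t_{i+1}})(x_1^{p^i},x_2^{p^i}),
\end{align*}
where $t_{h+1}=0$. If $\nu$ is not special then $\xi(\nu)=0$. Otherwise $\xi(\nu)$ is the homogeneous polynomial of degree $|\nu|$ which, for $y=x_1x_2$, becomes the character of the module named in Theorem 5.5. This character is given by Proposition 3.2, or by Theorem 4.6 and its dual.

In particular, $[\nabla(a,b):L(\lambda)]$ is the coefficient of $\chi(a,b)$ in the sum of the terms with $t_0=0$.
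\end{theorem}

We now find how large these numbers can be. The implied constants depend only on $p$. The growth has the same source as that of the extension groups for $\SL_2$, for which see \cite{EHP}.

\begin{lemma} Let $u$ be a large real number.

(i) If $|\nu|\leq p^u$ then $\log_p\dim X(\nu)\leq u^2/2+O(u)$.

(ii) There are $0\leq n,k\leq p^u$ such that the layer of $V_n$ of level $n+k$ has dimension at least $p^{u^2/2-O(u\log u)}$.
\end{lemma}

\begin{proof} Let $\rho(m)$ be the total dimension of the minimal resolution of $\nabla(m)$, and put $\Sigma(x)=\sum_{m<x}\rho(m)$. By Proposition 2.2,
$$\rho(pk+p-1)=p\rho(k),\qquad\Sigma(k)\leq\rho(pk+b)\leq2p\Sigma(k)+p\quad(0\leq b\leq p-2).$$

(i) We get $\Sigma(x)\leq3p(x+1)\Sigma(x/p+1)$. Iterating gives $\log_p\Sigma(p^u)\leq u^2/2+O(u)$. The minimal resolution of $O_mT$ is no larger than the sum of those of its sections. So Theorem 4.6 gives the bound for $V_n$ with $|n|\leq p^u$. The dimensions of the modules in Proposition 3.2 are bounded by a polynomial in $r-s$.

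(ii) Let $x\geq p^2u$. At least $x/2u$ integers in $[(1-1/u)x,x)$ are not congruent to $-1$ modulo $p$. Hence $\Sigma(x)\geq(x/2u)\,\Sigma((1-2/u)x/p)$. We iterate this $u-O(\log u)$ times, starting from $p^u$, and find that $\log_p\Sigma(p^u)\geq u^2/2-O(u\log u)$. Dividing by a bounded power of $p^u$, we obtain the same bound for $\log_p\dim\Omega^{k+1}\nabla(m)$, for some $0\leq k\leq m<p^u$. Put $n=m-k$. The module $V_n^{\fu^-}$ is the kernel of the differential of $C_n^{\fu^-}$ in degree $0$. By Lemma 4.3(i) its layer of level $m$ contains $\Omega^{k+1}\nabla(m)$.
\end{proof}

\begin{theorem} Let $d(r)$ be the largest value of $[\nabla(a,b):L(\lambda)]$, over all $N$, all $\lambda$ and all $(a,b)$ with $a+b\leq r$. Put $u=\log_pr$. Then
$$\log_pd(r)=u^3/6+O(u^2\log u).$$
The same holds with all partitions $(a,b,1^c)$ of degree at most $r$ in place of the $(a,b)$.
\end{theorem}

\begin{proof} In Theorem 6.1 there are $p^{O(u^2)}$ non-zero terms. In each of them, $\lambda^i+p\omega_{t_{i+1}}$ has degree at most $p^{u-i}$. So by Lemma 6.2(i), the logarithm of any decomposition number is at most $\sum_{i\leq u}(u-i)^2/2+O(u^2)=u^3/6+O(u^2)$.

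For the lower bound put $r_i=r/(p^iu^2)$, and let $h$ be greatest with $r_h\geq u$. For $1\leq i\leq h$ choose $n_i,k_i\leq r_i$ as in Lemma 6.2(ii). Put
$$t_i=k_i+\cdots+k_h,\qquad\lambda^i=\sigma(n_i+(p-1)t_{i+1}),\qquad\lambda^0=0.$$
Then $\lambda=\sum p^i\lambda^i$ has degree at most $\sum2p^ir_i\leq r$. By Theorem 5.5 we have $X(\lambda^i+p\omega_{t_{i+1}})=V_{n_i}\otimes\dt^{pt_{i+1}}$, and the coefficient of $y^{t_i}$ corresponds to the layer of $V_{n_i}$ of level $n_i+k_i$. Also $\xi_0(p\omega_{t_1})\neq0$, by Lemma 5.1(ii). All terms in Theorem 6.1 have non-negative coefficients, so
$$\log_p\Xi_0(\lambda)(1,1)\geq\sum_{i=1}^h\bigl((\log_pr_i)^2/2-O(u\log u)\bigr)=u^3/6-O(u^2\log u).$$
Finally, $\Xi_0(\lambda)(1,1)=\sum(a-b+1)[\nabla(a,b):L(\lambda)]\leq(r+1)^2d(r)$.
\end{proof}

\subsection*{Symmetric Groups}

For $\lambda$ restricted let $D_\lambda$ be the image of $L(\lambda)$ under the Schur functor. Then $[\Sp(\mu):D_\lambda]=[\nabla(\mu):L(\lambda)]$, see \cite[Chapter 6]{Green}. The trivial module in degree $n$ is $D_{\sigma(n)}$.

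\begin{corollary} Let $p\geq5$, let $\lambda$ be a restricted partition of $n$, and let $\mu=(a,b,1^c)$ be a partition of $n$ with $b\geq1$.

(i) If $\lambda$ is not special then $[\Sp(\mu):D_\lambda]=0$.

(ii) If $\lambda$ is special and $\lambda\neq\sigma(n)$, then $[\Sp(\mu):D_\lambda]$ is the coefficient of $[a+c+1,b+c]$ in the character from Proposition 3.2 which is selected by Theorem 5.5.

(iii) The multiplicity of the trivial module in $\Sp(\mu)$ is the coefficient of $[a+c+1,b+c]$ in $v_n-h_n+\sum_kq_k\,c(n-k)^F$.
\end{corollary}

\begin{corollary} The largest decomposition number of the Specht modules $\Sp(a,b,1^c)$ of degree at most $r$ is $p^{u^2/2+O(u\log u)}$, where $u=\log_pr$. The same estimate holds for the largest multiplicity of the trivial module.
\end{corollary}

\begin{proof} We have $\dim X(\lambda)=\sum_\mu[\Sp(\mu):D_\lambda]\,hs_\mu(1,1,1)$, and $\sum_\mu hs_\mu(1,1,1)$ is bounded by a polynomial in the degree. Now apply Lemma 6.2.
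\end{proof}

For example, if $p=5$ then $\ch V_{10}=h_{10}+[10,1]+[7,5]$. So among the partitions of $10$ with third part at most $1$, the trivial module occurs just for $(10)$, $(9,1)$ and $(5,4,1)$. For general $p$ we have $c(p^2+2p-2)=\chi(p,2)$. This contributes the term $[p^2,p]$ to $\ch V_{p^2+p-1}$, so the trivial module occurs in $\Sp(p^2-1,p)$, in agreement with James's theorem.

\begin{remark}{\rm We have not treated $p=2$ and $p=3$, although Proposition 1.3 holds for them. If $p=2$ then $\barS(E)$ and $\tbw(E)$ coincide, and the $\xi(\nu)$ are the characters of the tilting modules for $\GL_3$, by \cite{D1}. If $p=3$ then our separation of the blocks and the last step in the proof of Theorem 5.5 do not apply.}
\end{remark}

\end{document}
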